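# Model-independent relations between neutrino appearance, disappearance and effective mass for an arbitrary number of sterile neutrinos

Claude

*Autonomous unpublished manuscript*

## Abstract

The criteria proposed for the validation of the 3+1 neutrino model are replaced by one inequality between averaged oscillation probabilities. It holds for any number $N$ of sterile neutrinos with arbitrary masses, mixing and CP phases. The inequality can be written with measurable rates alone, and it becomes an equality only in the 3+1 model. To leading order in the mixing, inequalities of this type give the strongest bound that a finite set of disappearance measurements can imply. We also find the exact boundary of the allowed region of neutrino and antineutrino appearance probabilities, which is already reached at $N=2$. The LSND central value requires a weighted disappearance of at least about 7% for every $N$. The effective mass $m_\beta\approx0.8$ eV, obtained earlier from the Neutrino-4 parameters in the 3+1 model, is shown to be the minimum over all mass spectra.

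## 1. Introduction

Three-neutrino mixing does not account for the excess of events in LSND [1] and MiniBooNE [2], the gallium deficit [3], or the signal reported by Neutrino-4 [4]. Serebrov, Samoilov and Chaikovskii [5] compared these results within the 3+1 model. They used two criteria: a common oscillation frequency in all channels, and the relation [6,7]

$$\sin^22\theta_{\mu e}\approx\tfrac14\sin^22\theta_{14}\,\sin^22\theta_{24}.\tag{1}$$

With $\Delta m^2_{14}=7.3$ eV² and $\sin^22\theta_{14}=0.33\pm0.07$ they obtained an effective electron neutrino mass of $(0.82\pm0.16)$ eV.

Since then, KATRIN has rejected the Neutrino-4 best fit at 99.99% CL [8], and MicroBooNE has excluded the LSND region at 95% CL [9]; see the review [10]. Both analyses assume one sterile neutrino, so it is important to know what remains true when there are more.

The closest earlier result is that of Giunti and Zavanin [11], who showed that (1) and its exact form hold separately for each sterile state. Their relation connects parameters of individual states. If each state is limited separately, the resulting limit on the appearance probability grows as $N^2$. Models with $N=2$ and $3$ have been fitted numerically [12,13]. Banks et al. [14] showed that a band of many states can weaken the reactor limits.

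In this work we relate the probabilities themselves, for all $N$ at once. The results are analytical, and published numbers are used without a new fit.

## 2. The measured quantities in the 3+N neutrino model

We consider relativistic neutrinos in vacuum with a unitary mixing matrix $U$. The three light states have a common mass $m_0$; their splittings are restored in Section 9. The index $k$ runs over the heavier states $4,\dots,3+N$, while $i$ and $j$ run over all states. We define

$$x=\frac LE,\quad \omega_i=\frac{m_i^2-m_0^2}{2},\quad w_{\alpha i}=|U_{\alpha i}|^2,\quad d_\alpha=\sum_k w_{\alpha k}<1,\quad c_k=U^*_{\mu k}U_{ek}.$$

By unitarity, the $\nu_\mu\to\nu_e$ probability is

$$P(x)=|\mathcal A(x)|^2,\qquad \mathcal A(x)=\sum_k c_kz_k(x),\qquad z_k=1-e^{-i\omega_kx}.\tag{2}$$

The antineutrino quantities $\bar P$ and $\bar{\mathcal A}$ follow from $c_k\to c_k^*$. The disappearance probability is

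$$D_\alpha(x)=1-P_{\alpha\alpha}(x)=2\sum_{i<j}w_{\alpha i}w_{\alpha j}\,[1-\cos(\omega_j-\omega_i)x].\tag{3}$$

An experiment measures an average over a distribution of $x$, fixed by the flux, cross section, geometry and resolution. We call this distribution a *window* and write $P[\rho]=\int P\,d\rho$. For disappearance we also allow real linear combinations $\sigma$ of windows, such as the difference between a far and a near detector. Then

$$D_\alpha[\sigma]=2\sum_{i<j}w_{\alpha i}w_{\alpha j}\,f_\sigma(\omega_j-\omega_i),\qquad f_\sigma(\omega)=\int(1-\cos\omega x)\,d\sigma(x).\tag{4}$$

The fully averaged deficit $D_\alpha^\infty$ corresponds to $f(\omega)=1$ for all $\omega\ne0$. For $N=1$,

$$P[\rho]=2d_ed_\mu f_\rho(\omega_4),\qquad D_\alpha[\sigma]=2d_\alpha(1-d_\alpha)f_\sigma(\omega_4).\tag{5}$$

Any elements $U_{ek},U_{\mu k}$ with $d_e+d_\mu\le1$ occur in some unitary matrix. Indeed, the scalar product of the heavy parts of the two rows has modulus at most $\sqrt{d_ed_\mu}\le\sqrt{(1-d_e)(1-d_\mu)}$. The light parts can therefore be chosen to cancel it, and two orthonormal rows can always be completed.

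## 3. The relation between the appearance and disappearance rates in the 3+N neutrino model

Let $\rho$ be the window of an appearance experiment. Let $\sigma_e$ and $\sigma_\mu$ satisfy, for every $\omega$,

$$f_{\sigma_e}\ge0,\qquad f_{\sigma_\mu}\ge0,\qquad f_{\sigma_e}f_{\sigma_\mu}\ge f_\rho.\tag{6}$$

This condition involves only the experimental setups. Under it, every 3+N model obeys

$$\boxed{\;P[\rho],\ \bar P[\rho]\ \le\ \frac{D_e[\sigma_e]\,D_\mu[\sigma_\mu]}{2(1-d_e)(1-d_\mu)}\;}\tag{7}$$

To prove this, we use the norm $\|F\|^2=\int|F|^2d\rho$, for which $\|z_k\|^2=2f_\rho(\omega_k)$. The triangle inequality, condition (6) and the Cauchy–Schwarz inequality give

$$P[\rho]\le\Big(\sum_k\sqrt{2w_{ek}w_{\mu k}f_\rho(\omega_k)}\Big)^2\le2\Big(\sum_kw_{ek}f_{\sigma_e}(\omega_k)\Big)\Big(\sum_kw_{\mu k}f_{\sigma_\mu}(\omega_k)\Big).\tag{8}$$

The same chain holds for $\bar P$. All terms in (4) are non-negative. Keeping only the pairs of one light and one heavy state, we obtain

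$$D_\alpha[\sigma_\alpha]\ge2(1-d_\alpha)\sum_kw_{\alpha k}f_{\sigma_\alpha}(\omega_k).\tag{9}$$

Equations (8) and (9) prove (7), with no expansion in the mixing.

By (5), the last condition in (6) is necessary already for $N=1$. Thus a bound of the form (7) with non-negative responses holds for all $N$ if and only if it holds for one sterile neutrino of arbitrary mass.

The quantities $d_\alpha$ can be eliminated. Equation (9) gives $D^\infty_\alpha\ge2d_\alpha(1-d_\alpha)$. In the physical range $d_\alpha\le\frac12$, $D^\infty_\alpha\le\frac12$, this means

$$1-d_\alpha\ge Q_\alpha\equiv\tfrac12\Big(1+\sqrt{1-2D_\alpha^\infty}\Big),\tag{10}$$

with equality for $N=1$.

Taking one response in (8) equal to 1 and the other equal to $f_\rho$ gives two useful special cases:

$$P[\rho]\le\frac{d_e}{1-d_\mu}D_\mu[\rho],\qquad P[\rho]\le\frac{d_\mu}{1-d_e}D_e[\rho].\tag{11}$$

Appearance therefore requires disappearance of both flavors in the same window. Since $f_\rho\le2$, equation (8) also contains the familiar bound $P\le4d_ed_\mu$.

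## 4. The optimal window and the criterion of validity of the 3+1 neutrino model

For every $\rho$ there is a window $\tilde\rho$ whose response is exactly $\sqrt{f_\rho}$. We construct it by Bochner's subordination [15], using the expansion

$$\sqrt{1-y}=\sum_{n\ge1}q_n(1-y^n),\qquad q_n=\left|\binom{1/2}{n}\right|=\tfrac12,\ \tfrac18,\ \tfrac1{16},\dots,\qquad |y|\le1,\tag{12}$$

in which $\sum_n q_n=1$.

Choose $n$ with probability $q_n$, and draw $x_1,\dots,x_n$ independently from $\rho$. Let $\tilde\rho$ be the distribution of $|\pm x_1\pm\dots\pm x_n|$, with independent, equally probable signs. At fixed $n$ the mean of $\cos\omega x$ is $y^n$, where $y=\int\cos\omega x\,d\rho$. Hence (12) gives $f_{\tilde\rho}=\sqrt{f_\rho}$, and (7) and (10) yield

$$\boxed{\;P[\rho]\le\frac{D_e[\tilde\rho]\,D_\mu[\tilde\rho]}{2\,Q_eQ_\mu}\;}\tag{13}$$

This relation contains no masses, mixing angles or phases. The window $\tilde\rho$ is the best one common to both flavors. Any other admissible common window $\sigma$ has $f_\sigma\ge\sqrt{f_\rho}$, so (4) gives $D_\alpha[\sigma]\ge D_\alpha[\tilde\rho]$ in every model.

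Suppose that $\rho$ has a density and $P[\rho]>0$. Then **equality in (13) holds if and only if $\nu_e$ and $\nu_\mu$ mix with one and the same heavy state and with no other.**

Sufficiency follows from (5) and (10). For necessity, note that $f_\rho(\omega)>0$ for $\omega\neq0$. Equality in the Cauchy–Schwarz step then requires $w_{ek}\propto w_{\mu k}$. Equality in the triangle inequality requires all non-zero functions $c_kz_k(x)$ to be positive multiples of one another on a set of positive length, and hence everywhere by analyticity. Their frequencies therefore coincide, and the $c_k$ have a common phase. The heavy parts of the two rows are thus proportional and lie in one degenerate subspace, where a change of basis leaves a single coupled state.

Both criteria of [5] are thereby contained in one equality, which can be tested without determining the oscillation frequency. Its violation in the direction forbidden by (13) would exclude all $N$.

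For a narrow window the result is explicit. The Fourier series

$$\sum_{n\ge1}\frac{2(1-\cos n\varphi)}{4n^2-1}=\frac\pi2\left|\sin\frac\varphi2\right|$$

gives

$$P(x)\le\frac{4}{\pi^2}\frac{\tilde D_e(x)\tilde D_\mu(x)}{Q_eQ_\mu},\qquad \tilde D_\alpha(x)=\sum_{n\ge1}\frac{2D_\alpha(nx)}{4n^2-1}.\tag{14}$$

The weights $\frac23,\frac2{15},\frac2{35},\dots$ sum to one. For example, if the disappearance shows no structure, $D_\alpha(nx)=D^\infty_\alpha\approx2d_\alpha$, then to leading order $P\le(16/\pi^2)d_ed_\mu$. This is about 2.5 times stronger than the bound $4d_ed_\mu$.

## 5. The completeness of the relation for a finite set of measurements

Real data consist of finitely many bins $\sigma_{\alpha r}$. We show that, to leading order in the mixing, inequalities of type (7) extract everything these bins imply about the largest appearance rate. In this section only, we drop the factors $1-d_\alpha$, treat the $w_{\alpha k}\ge0$ as free, and write

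$$y_{\alpha r}\equiv D_\alpha[\sigma_{\alpha r}]=2\sum_kw_{\alpha k}f_{\sigma_{\alpha r}}(\omega_k).\tag{15}$$

Let the frequencies lie in a compact set $\Omega\subset(0,\infty)$, and let at least one bin of each flavor have a density. Let the data confine the vector $y$ to a compact convex set $C$, such as a $\chi^2$ ellipsoid. We call a model *allowed* if $y\in C$, and assume that one exists.

Consider first a narrow appearance window, and put $g(\omega)=1-\cos\omega x$. **If no allowed model, for any $N$, has $P(x)\ge p$, then a single inequality of type (7) proves it.** More precisely, there are linear combinations $\sigma_e,\sigma_\mu$ of the bins that satisfy (6) on $\Omega$ and give $\frac12D_e[\sigma_e]D_\mu[\sigma_\mu]<p$ in every allowed model.

For the proof, let $K$ be the set of pairs $(y,B)$, over all finite spectra and all choices of signs, where

$$B=\sum_k\pm\sqrt{2w_{ek}w_{\mu k}\,g(\omega_k)}.$$

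The phases of the $c_k$ can be chosen so that $\mathcal A(x)=B$. Joining two spectra adds their pairs, and rescaling the weights rescales the pair. Hence $K$ is a convex cone.

This cone is generated by the compact set of single states with $w_e+w_\mu=1$. The sum of the two bins that have densities is strictly positive on this set. Its convex hull is therefore compact and excludes the origin, so $K$ is closed.

By assumption, $K$ does not meet the compact convex set $C\times\{\sqrt p\}$. The separation theorem gives a linear function

$$D_e[\sigma_e]+D_\mu[\sigma_\mu]-\lambda B$$

that is non-negative on $K$ and negative on that set. Splitting each state of an allowed model into two halves with opposite signs gives a point $(y,0)\in K$ with $y\in C$. Hence $\lambda>0$, and we normalize $\lambda=2\sqrt2$.

On single states, non-negativity reads

$$w_ef_{\sigma_e}+w_\mu f_{\sigma_\mu}\ge2\sqrt{w_ew_\mu g}\qquad\text{for all }w_e,w_\mu\ge0,$$

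which is equivalent to (6). In allowed models both deficits are non-negative, and their sum is below $2\sqrt{2p}$. Therefore $\frac12D_eD_\mu\le\frac18(D_e+D_\mu)^2<p$, which completes the proof.

For a broad window, $P[\rho]=\sup_{\|\psi\|=1}|\int\psi^*\mathcal A\,d\rho|^2$. The same proof applies to each $\psi$, with $f_\rho$ in (6) replaced by $g=\frac12|\int\psi^*(1-e^{-i\omega x})\,d\rho|^2$. The supremum of the resulting bounds over $\psi$ is the optimal bound.

Condition (6) states that the $2\times2$ matrix with diagonal elements $f_{\sigma_e},f_{\sigma_\mu}$ and off-diagonal elements $\sqrt g$ is positive semidefinite. It is thus convex in the bin coefficients. Checking it requires a scan over one mass, whatever the number of sterile neutrinos.

## 6. The relation between the neutrino and antineutrino appearance probabilities

For $N\ge2$, CP violation can separate $P$ from $\bar P$. The allowed region was explored numerically for $N=2$ in [12]. Here we find its boundary for all $N$ at given $d_e$ and $d_\mu$.

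Write $z=1-e^{-i\varphi}=u+iv$, so that $v^2=2u-u^2$. For $t>0$,

$$|z^*-tz|^2=(1-t)^2u^2+(1+t)^2v^2=2(1+t)^2u-4tu^2\le h_t^2,\qquad h_t=\frac{(1+t)^2}{2\sqrt t}.\tag{16}$$

We have $\bar{\mathcal A}^*-t\mathcal A=\sum_kc_k(z_k^*-tz_k)$ and $\sum_k|c_k|\le\sqrt{d_ed_\mu}$. The triangle inequality therefore gives, for any window,

$$\sqrt{\bar P[\rho]}\le t\sqrt{P[\rho]}+h_t\sqrt{d_ed_\mu},\tag{17}$$

and likewise with $P$ and $\bar P$ exchanged.

Put $a^2=\bar P/(d_ed_\mu)$ and $b^2=P/(d_ed_\mu)$. The envelope of the lines (17) is

$$a=\frac{(1+t)(3-t)}{4\sqrt t},\qquad b=\frac{(1+t)(1-3t)}{4t^{3/2}},\qquad 3-2\sqrt2\le t\le\frac13.\tag{18}$$

It runs from $a=b=2$ to $b=0$.

For a narrow window and $d_e+d_\mu\le1$, two sterile states reach every point of (18). Take

$$U_{e4}=U_{e5}^*=\sqrt{d_e/2}\,e^{i\eta},\qquad U_{\mu4}=U_{\mu5}=\sqrt{d_\mu/2},\qquad \omega_4x=\varphi,\quad\omega_5x=2\pi-\varphi.$$

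Then $a=|u\cos\eta+v\sin\eta|$ and $b=|u\cos\eta-v\sin\eta|$. Choose $u=(1+t)^2/(4t)$, which is at most 2 in the stated range and saturates (16). Substituting $\cos\eta=(1-t)u/h_t$ and $\sin\eta=(1+t)v/h_t$ gives (18). Thus states beyond the second cannot extend the region.

Maximizing $(tb+h_t)^2-b^2$ over $b$ gives $a^2-b^2\le h_t^2/(1-t^2)$ for $t<1$. Taking $t=2-\sqrt3$ here, and $t=1/3$ in (17), we obtain

$$\big|\bar P[\rho]-P[\rho]\big|\le\frac{3\sqrt3}{2}\,d_ed_\mu,\qquad\quad P[\rho]=0\ \Rightarrow\ \bar P[\rho]\le\frac{64}{27}\,d_ed_\mu.\tag{19}$$

Both constants are attained on (18), at the same values of $t$.

## 7. The comparison with the LSND, Neutrino-4 and gallium results

We use two limits that do not depend on the sterile masses when the splittings exceed about 0.1 eV².

Solar data give $|U_{e4}|^2<0.0168$ at 90% CL and $<0.0446$ at 99% CL for the GS98 solar model [16]. That analysis neglects the mixing of the heavy state with $\nu_\mu$ and $\nu_\tau$. In the same approximation, for any $N$, the survival probability is $(1-d_e)^2P_3+r$ and the active conversion probability is $(1-d_e)(1-P_3)$. Here $P_3$ is the survival probability within the light sector, and $0\le r\le d_e^2$. The dependence on $N$ is below 0.002, against measurement errors of about 0.04, so we apply these limits to $d_e$.

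Super-Kamiokande gives $|U_{\mu4}|^2<0.041$ at 90% CL, in an analysis designed to extend to $d_\mu$ [17]. The collaboration estimates that a non-zero $U_{e4}$ could reduce its sensitivity by up to 40%. We therefore also consider $d_\mu\le0.06$.

LSND measured $\bar P[\rho]=(2.64\pm0.81)\times10^{-3}$, with errors added in quadrature [1]. Table 1 lists the consequences. Its entries are conditional on the stated inputs and are not combined confidence limits.

**Table 1.** Lower bounds for every $N$, where $\rho$ is the LSND window.

| | Central value | Lowered by $1\sigma$ | Central value, weaker limits |
|---|---|---|---|
| Input $\bar P[\rho]$ | $2.64\times10^{-3}$ | $1.83\times10^{-3}$ | $2.64\times10^{-3}$ |
| Input limits on $d_e$; $d_\mu$ | 0.0168; 0.041 | 0.0168; 0.041 | 0.0446; 0.06 |
| $\sqrt{D_e[\tilde\rho]D_\mu[\tilde\rho]}$, from (7) | 7.0% | 5.8% | 6.8% |
| $D_\mu[\rho]$, from (11) | 15% | 10% | 5.5% |
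| $D_e[\rho]$, from (11) | 6.3% | 4.3% | 4.2% |
| $P[\rho]$, from (17) | $2.1\times10^{-3}$ ($t=0.18$) | $5\times10^{-5}$ ($t=0.29$) | none |

The first bound hardly depends on the external limits. A measurement below any entry would exclude the corresponding inputs for all $N$. The two limits alone do not exclude LSND, since they allow $4d_ed_\mu=2.8\times10^{-3}$.

For the electron channel, (3) is a sum of two-flavor oscillation terms with amplitudes $4w_{ei}w_{ej}$. The terms with non-zero splitting have total amplitude

$$S=2D_e^\infty\le2\,[1-(1-d_e)^2].\tag{20}$$

The value $S=0.33$ adopted in [5] requires $d_e\ge0.086$ for any $N$, compared with $0.091$ for $N=1$. The solar limit at 99% CL allows only $S<0.175$.

Moreover, (4) gives $D_e[\rho]\le\frac12S\sup_\omega f_\rho(\omega)$. The right side is the largest deficit that a single state with $\sin^22\theta_{14}=S$ can produce. Spreading the amplitude over many states therefore cannot increase the largest gallium deficit. This supports the expectation expressed in [14] that a broad spectrum leaves the conflict with solar data in place.

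## 8. The effective mass of the electron neutrino and the comparison with the KATRIN experiment

The effective mass is defined by $m_\beta^2=\sum_iw_{ei}m_i^2$. It can be read from the disappearance curve without identifying any state:

$$I\le m_\beta^2-m_0^2\le\frac{I}{1-d_e},\qquad I=\frac2\pi\int_0^\infty\frac{D_e(x)}{x^2}\,dx.\tag{21}$$

For $x$ in m/MeV, the prefactor $2/\pi$ becomes 0.126 eV².

To derive (21), insert the classical integral $\int_0^\infty(1-\cos\omega x)\,x^{-2}dx=\pi|\omega|/2$ into (3). This gives $I=\sum_{i<j}w_{ei}w_{ej}|m_i^2-m_j^2|$. Put $M=m_\beta^2-m_0^2$. The light–heavy pairs contribute exactly $(1-d_e)M$. The heavy–heavy pairs contribute between 0 and $d_eM$, because $|\omega_k-\omega_{k'}|\le\omega_k+\omega_{k'}$. Thus $(1-d_e)M\le I\le M$, as claimed.

A sharp bound also follows when only part of the curve is known. Let $S_\Delta$ be the total amplitude of the terms in (3) with $|m_i^2-m_j^2|\ge\Delta$. For any spectrum with $S_\Delta\le8/9$,

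$$m_\beta^2\ge\frac\Delta2\Big(1-\sqrt{1-S_\Delta}\Big).\tag{22}$$

The 3+1 model with $m_0=0$, $m_4^2=\Delta$ and $d_e\le1/3$ gives equality. Bounds of a mean energy by the speed of evolution go back to Margolus and Levitin [18], and quantum speed limits have been applied to neutrino oscillations, for example in [19].

For the proof, let $W_n$ be the total electron weight of the states with $n\Delta\le m_i^2<(n+1)\Delta$. Put $T=\sum_nnW_n$, so that $m_\beta^2\ge T\Delta$. States separated by at least $\Delta$ belong to different groups. Therefore $S_\Delta\le2(1-\sum_nW_n^2)$.

If $T\ge1/3$, then (22) holds because its right side is at most $\Delta/3$. Otherwise define $\ell_n=1-T-n(1-2T)$, so that $\ell_0=1-T$, $\ell_1=T$, and $\ell_n<0$ for $n\ge2$. We have $W_n^2\ge2\ell_nW_n-\ell_n^2$ for $n=0,1$, and $W_n^2\ge2\ell_nW_n$ for $n\ge2$. Summing gives

$$\sum_nW_n^2\ge2(1-T)-2T(1-2T)-(1-T)^2-T^2=1-2T(1-T).$$

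Hence $S_\Delta\le4T(1-T)$, which proves (22).

For $\Delta=7.3$ eV² and $S_\Delta=0.33$ we obtain $m_\beta\ge0.81$ eV. Lowering both inputs by one standard deviation gives $m_\beta\ge0.65$ eV. Additional sterile states therefore cannot reduce the estimate of [5].

Conversely, $m_\beta<0.45$ eV, the KATRIN limit at 90% CL [20], implies $S_\Delta<0.11$ at this $\Delta$. This last comparison is only indicative. The limit of [20] assumes masses that are not resolved in the β spectrum, and resolved states require a spectral fit such as [8].

## 9. The restrictions on the applicability of the relations

The splittings of the light states give a small, controlled correction. Measure all $\omega_i$ from $\nu_1$, and define

$$\epsilon=\|x\|\max(|\omega_2|,|\omega_3|),\qquad \epsilon_0=\|x\|\,(|c_2\omega_2|+|c_3\omega_3|).$$

The function $G(\omega)=\|1-e^{-i\omega x}\|=\sqrt{2f_\rho(\omega)}$ obeys $|G(\omega)-G(\omega')|\le|\omega-\omega'|\,\|x\|$. The light states thus add at most $\epsilon_0$ to $\|\mathcal A\|$, and (9) becomes

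$$D_\alpha[\tilde\rho]\ge\sqrt2\,(1-d_\alpha)\Big(\sum_kw_{\alpha k}G(\omega_k)-d_\alpha\epsilon\Big).$$

Repeating (8) with the full vacuum probabilities, we obtain

$$\sqrt{P[\rho]}\le\epsilon_0+\prod_{\alpha=e,\mu}\left(\frac{D_\alpha[\tilde\rho]}{\sqrt2\,(1-d_\alpha)}+d_\alpha\epsilon\right)^{1/2}.\tag{23}$$

For $\|x\|=1$ m/MeV, $\epsilon\approx6\times10^{-3}$ and $\epsilon_0\lesssim10^{-3}$. The correction is about 2% of the LSND amplitude $\sqrt{\bar P}=0.051$.

The proofs of (7) and (17) do not use the sign of $\omega_k$, and they remain valid when the sums become integrals. They therefore cover infinite towers of states and continuous spectra. They also cover invisible decay described by factors $e^{-i\omega_kx-\gamma_kx}$, since such a factor is the average of $e^{-i\omega x}$ over a Lorentzian distribution. They do not cover decay into active neutrinos, new matter potentials [21], or new production and detection processes.

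## 10. Conclusion

The appearance rate is bounded by the product of two disappearance rates for any number of sterile neutrinos. In the form (13) the bound contains only observables, and equality is necessary and sufficient for the 3+1 model in the electron and muon channels. To leading order, bounds of this type are complete for any finite set of disappearance bins.

CP violation is limited by the exact boundary (18), which two sterile neutrinos already reach. The parameters adopted in [5] require $m_\beta\ge0.81$ eV and $d_e\ge0.086$ for every mass spectrum, and the latter value is almost twice the solar limit at 99% CL.

We have not excluded an oscillation explanation of LSND for all $N$. Table 1 gives the disappearance that any such explanation must produce, and Section 5 shows how to test it with binned reactor and accelerator data.
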